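\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\title{$c$-closed graphs with many maximal cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $c$-closed if any two nonadjacent vertices have fewer than $c$ common neighbors. For every $c\geq 257$, we construct an $n$-vertex $c$-closed graph with
\[
\Omega(n^{15/8})
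\]
maximal cliques. Fox, Roughgarden, Seshadhri, Wei, and Wein showed that the optimal exponent lies between $3/2$ and $2-2^{1-c}$ and asked for its value. For all such $c$, our construction closes more than three quarters of this gap.
\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$c$-closed} if any two distinct nonadjacent vertices have fewer than $c$ common neighbors. Write $F(n,c)$ for the largest number of maximal cliques in a $c$-closed graph on $n$ vertices. This class was introduced by Fox, Roughgarden, Seshadhri, Wei, and Wein~\cite{FRSWW20} as a deterministic model of social networks. For fixed $c\geq2$ they proved that
\begin{equation}\label{eq:known}
\Omega_c(n^{3/2})\leq F(n,c)\leq O_c\bigl(n^{2-2^{1-c}}\bigr),
\end{equation}
and they posed the problem of finding the correct exponent.

We show that for large $c$ the answer is much closer to the upper bound.

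\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that, for every $c\geq257$ and every sufficiently large $n$,
\[
F(n,c)\geq \delta n^{15/8}.
\]
\end{theorem}

For $c=2$ the bounds in \eqref{eq:known} agree, a case due to Eschen, Ho\`ang, Spinrad, and Sritharan~\cite{EHSS11}. Later work has given faster enumeration algorithms~\cite{Man23} and bounds for other maximal substructures~\cite{BHJRS22,BWWZ25,KKS20}; see also the survey~\cite{RS20}. However, we know of no published improvement on the exponent $3/2$ for any fixed $c$. \cref{thm:main} shows that this exponent is not the truth in general. It does not determine the exact exponent, which remains open.

It may help to recall from~\cite{FRSWW20} why the exponent is at most $2$. Let $v$ be a vertex of a $c$-closed graph $G$. The map $K\mapsto K\setminus\{v\}$ is injective on the maximal cliques of $G$. If $K\setminus\{v\}$ is not maximal in $G-v$, then $v\in K$ and $K\setminus\{v\}\subseteq N(u)\cap N(v)$ for some nonneighbor $u$ of $v$. There are at most $2^{c-1}n$ such sets, so induction gives $F(n,c)=O_c(n^2)$.

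Our construction is algebraic. Let $q$ be a power of $2$. The space $V=\F_q^8$ carries a quadratic form $Q$ and a bilinear product $\circ$ with $Q(a\circ b)=Q(a)Q(b)$, a version of split octonion multiplication~\cite{SV00}. Join two points of $V\times V$ if their difference $(a,b)$ satisfies $Q(a)=Q(b)=0$ and $a\circ b=0$. This is the affine half-spin graph; see~\cite{BVM22}. It has many cliques that are $4$-dimensional affine subspaces, but nonadjacent vertices have too many common neighbors. We therefore pass to the subgraph induced on
\[
\{(a,\varphi(a)):a\in V\},
\]
where $\varphi$ is the Frobenius map followed by a carefully chosen isometry. We show that these $q^8$ points induce a $257$-closed graph, and that $\Omega(q^{15})$ of the $4$-dimensional cliques leave a maximal clique of size $16$ in it.

The technique of restricting a geometric graph to an evasive set, so that common neighborhoods become bounded while many flats keep as many points as possible, was used by Pohoata, Tidor, and Yu~\cite{PTY26} and by Janzer, Longbrake, and Yepremyan~\cite{JLY26} to build $K_{s,t}$-free graphs with many bicliques. Their evasive sets come from the random algebraic method. Ours is instead a scattered $\F_2$-subspace in the sense of Blokhuis and Lavrauw~\cite{BL00}. Two features of this choice matter. Since $Q(\varphi(a))=Q(a)^2$, the equations defining the set overlap with those defining the cliques, which lets unusually many cliques survive. Also, the isometry can be chosen so that the finitely many obstructions to being $c$-closed are not defined over $\F_q$.

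We work in coordinates throughout, and no knowledge of octonions or spinors is needed.

\section{Cayley graphs from a composition of quadratic forms}
\label{sec:construction}

All fields have characteristic $2$, and $q=64^r$ for a positive integer $r$. For a vector or matrix $C$, let $C^\sigma$ be obtained by squaring every entry.

Let $\Alt$ be the space of alternating $4\times4$ matrices over $\F_q$, that is, symmetric matrices with zero diagonal. A nonzero alternating matrix has rank at least $2$. For $C\in\Alt$, set
\[
\Pf(C)=C_{12}C_{34}+C_{13}C_{24}+C_{14}C_{23},
\]
and define $C^*\in\Alt$ by $C^*_{ij}=C_{kl}$ whenever $\{i,j,k,l\}=\{1,2,3,4\}$. For $u,v\in\F_q^4$, write $u\wedge v=uv^T+vu^T\in\Alt$.

Let $V=\F_q^4\times\F_q^4$ and $W=\F_q\times\F_q\times\Alt$, with quadratic forms
\[
Q(u,v)=u\cdot v,\qquad Q(\alpha,\beta,C)=\alpha\beta+\Pf(C).
\]
On either space, $\ip xy=Q(x+y)+Q(x)+Q(y)$ is a nondegenerate symmetric bilinear form. Define a bilinear map $V\times V\to W$ by
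\[
(u,v)\circ(u',v')=\bigl(u\cdot v',\ u'\cdot v,\ u\wedge u'+(v\wedge v')^*\bigr).
\]
We need the following classical identities, which are checked in the appendix.

\begin{lemma}\label{lem:identities}
Let $a=(u,v)$ and $b=(u',v')$ lie in $V$, and let $w=(\alpha,\beta,C)\in W$.
\begin{enumerate}
\item[(a)] $CC^*=C^*C=\Pf(C)I$.
\item[(b)] $\ip{a\circ b}w=\beta\,u\cdot v'+\alpha\,u'\cdot v+u^TC^*u'+v^TCv'$.
\item[(c)] $Q(a\circ b)=Q(a)Q(b)$.
\item[(d)] If $v'=v+C^*u$ and $u'=Cv'$, then $a\circ b=Q(a)\,(1,\Pf(C),C)$.
\end{enumerate}
\end{lemma}

Polarizing (c) in $b$, in $a$, and in both variables gives, for all $a,a',b,b'\in V$,
\begin{align}
\ip{a\circ b}{a\circ b'}&=Q(a)\ip b{b'},\label{eq:left}\\
\ip{a\circ b}{a'\circ b}&=\ip a{a'}Q(b),\label{eq:right}\\
\ip{a\circ b}{a'\circ b'}+\ip{a\circ b'}{a'\circ b}&=\ip a{a'}\ip b{b'}.\label{eq:both}
\end{align}
By \eqref{eq:left}, the map $b\mapsto a\circ b$ is injective whenever $Q(a)\neq0$.

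Fix once and for all an alternating $4\times 4$ matrix $X$ over $\F_{64}$ whose six entries above the diagonal form a basis of $\F_{64}$ over $\F_2$. Define $\varphi\colon V\to V$ by
\[
\varphi(u,v)=(u^\sigma+Xv^\sigma,\ v^\sigma).
\]
This is an additive bijection with $\varphi(\lambda a)=\lambda^2\varphi(a)$ for $\lambda\in\F_q$, so it preserves linear independence over $\F_q$. Since $X$ is alternating, $Q(\varphi(a))=Q(a)^2$. Let
\[
S=\{a\in V:a\circ\varphi(a)=0\}.
\]
The injectivity noted above shows that
\begin{equation}\label{eq:singular}
Q(a)=Q(\varphi(a))=0\qquad\text{for all }a\in S.
\end{equation}

Let $G_q$ be the graph on $V$ in which distinct $a,a'$ are adjacent if $a+a'\in S$. Translations of $V$ are automorphisms of $G_q$. The next two propositions give the properties of $G_q$ that we need.

\begin{proposition}\label{prop:closed}
There is a positive integer $L$ such that $G_q$ is $257$-closed whenever $q=64^r$ with $r\equiv1\pmod L$.
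\end{proposition}

\begin{proposition}\label{prop:cliques}
As $q=64^r\to\infty$, the vertex $0$ lies in $\Omega(q^7)$ maximal cliques of $G_q$ of size $16$.
\end{proposition}

The main theorem follows quickly.

\begin{proof}[Proof of \cref{thm:main}]
Given a large $n$, take the largest $q=64^r$ with $r\equiv1\pmod L$ and $q^8\leq n$. Then $q^8>64^{-8L}n$. By \cref{prop:cliques} and translation invariance, each of the $q^8$ vertices of $G_q$ lies in $\Omega(q^7)$ maximal cliques of size $16$. Hence $G_q$ has
\[
\frac{q^8}{16}\cdot\Omega(q^7)=\Omega(q^{15})=\Omega(n^{15/8})
\]
maximal cliques, with absolute implied constants. By \cref{prop:closed}, it is $c$-closed for every $c\geq257$. Adding $n-q^8$ isolated vertices preserves both properties.
\end{proof}

Both propositions use the Jacobian criterion, in the following form. Suppose that $m$ polynomials in $N$ variables vanish at a point where their Jacobian matrix has rank $m$. Then, over the algebraic closure, exactly one irreducible component of their zero set contains this point, and it has dimension $N-m$.

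\section{Bounded common neighborhoods via a twisted Frobenius map}

We start by choosing the field.

\begin{lemma}\label{lem:field}
There is a positive integer $L$ such that, if $q=64^r$ with $r\equiv1\pmod L$, then no $M\in\Alt$ with $\Pf(M)\neq0$ satisfies
\[
M^\sigma+\frac{M}{\Pf(M)}=X.
\]
\end{lemma}

\begin{proof}
Given such an $M$, put $s=\Pf(M)$ and $Y=sM$. Then $s\neq0$ and
\begin{equation}\label{eq:system}
Y_{ij}^2+Y_{ij}=s^2X_{ij}\quad(1\leq i<j\leq4),\qquad \Pf(Y)=s^3.
\end{equation}
This system has no solution over $\F_{64}$ with $s\neq0$. Indeed, the image of $t\mapsto t^2+t$ is a proper $\F_2$-subspace of $\F_{64}$, whereas the six elements $s^2X_{ij}$ would form a basis.

Now regard \eqref{eq:system} as seven equations in the seven variables $Y_{ij},s$ over $\overline{\F}_2$. The Jacobian matrix is triangular, with diagonal entries $1,\ldots,1,s^2$. So every solution with $s\neq0$ is an isolated point of the zero set, and there are only finitely many such solutions. Choose $L$ so that all their coordinates lie in $\F_{64^L}$. If $r\equiv1\pmod L$, then $\F_{64^r}\cap\F_{64^L}=\F_{64}$, so none of them is defined over $\F_q$.
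\end{proof}

For the rest of this section, $q$ is as in \cref{lem:field}. For $w\in W$, define
\[
P_w=\bigl\{a\in V:\ip{a\circ z}w=\ip{z\circ\varphi(a)}w=0\text{ for all }z\in V\bigr\}.
\]
This is an $\F_q$-subspace of $V$. The purpose of the matrix $X$ is to make these subspaces small.

\begin{lemma}\label{lem:plane}
If $w\neq0$ and $Q(w)=0$, then $\dim P_w\leq2$.
\end{lemma}

\begin{proof}
Write $w=(\alpha,\beta,C)$, so that $\Pf(C)=\alpha\beta$. Let $(u,v)\in P_w$, and put $u'=u^\sigma+Xv^\sigma$ and $v'=v^\sigma$. By \cref{lem:identities}(b),
\begin{equation}\label{eq:four}
\beta u=Cv,\qquad \alpha v=C^*u,\qquad \alpha u'=Cv',\qquad \beta v'=C^*u'.
\end{equation}
We distinguish three cases, using throughout that $\sigma$ permutes the subspaces of $\F_q^4$ of each dimension.

\emph{Case 1: $\alpha$ and $\beta$ are both nonzero.} Put $M=C/\beta$. Then $\Pf(M)=\alpha/\beta$ and $C/\alpha=M/\Pf(M)$. The first equation in \eqref{eq:four} gives $u=Mv$, and the third becomes
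\[
\Bigl(M^\sigma+\frac M{\Pf(M)}+X\Bigr)v^\sigma=0.
\]
This matrix is alternating, and it is nonzero by \cref{lem:field}. Hence $v$ lies in a fixed subspace of dimension at most $2$, and $v$ determines $u$.

\emph{Case 2: exactly one of $\alpha,\beta$ is nonzero.} If $\beta\neq0$, the first equation determines $u$ from $v$, and the third gives $Cv^\sigma=0$. If $\alpha\neq0$, the third equation determines $u'$, and therefore $u$, from $v$, and the first gives $Cv=0$. Either way we are done if $C\neq0$. If $C=0$, the second or fourth equation gives $v=0$, so $P_w=\{0\}$.

\emph{Case 3: $\alpha=\beta=0$.} Now $C$ and $C^*$ are nonzero and $C^*C=0$, so both have rank $2$. Let $\Pi=\ker C$. Since $C$ is symmetric, $\ker C^*=\im C=\Pi^\perp$, where the complement is taken with respect to the dot product. Thus \eqref{eq:four} says that
\[
v,\ v^\sigma\in\Pi,\qquad u,\ u^\sigma+Xv^\sigma\in\Pi^\perp.
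\]
Note that $(\Pi^\perp)^\sigma=(\Pi^\sigma)^\perp$.

Suppose first that $\Pi^\sigma\neq\Pi$. The vectors $v$ with $v,v^\sigma\in\Pi$ then form a subspace of dimension at most $1$, and so do the vectors $u$ with $u,u^\sigma\in\Pi^\perp$. Hence the map $(u,v)\mapsto v$ on $P_w$ has image and kernel of dimension at most $1$ each.

Suppose instead that $\Pi^\sigma=\Pi$. The reduced echelon basis $v_1,v_2$ of $\Pi$ is then fixed by $\sigma$, so $v_1,v_2\in\F_2^4$. The sum
\[
v_1^TXv_2=\sum_{i<j}(v_1\wedge v_2)_{ij}X_{ij}
\]
is a nontrivial $\F_2$-combination of the $X_{ij}$, and so it is nonzero. Therefore the alternating form defined by $X$ is nondegenerate on $\Pi$. On the other hand $u^\sigma\in\Pi^\perp$, which gives $Xv^\sigma\in\Pi^\perp$. As $v^\sigma\in\Pi$, this forces $v=0$. Thus $P_w\subseteq\Pi^\perp\times\{0\}$.
\end{proof}

\begin{proof}[Proof of \cref{prop:closed}]
By translation invariance, it suffices to show that $0$ and $y$ have at most $256$ common neighbors for each $y\in V\setminus S$. Put $y'=\varphi(y)$ and $w=y\circ y'$, so that $w\neq0$. Let $a$ be a common neighbor and put $b=\varphi(a)$. From $a\circ b=0$ and $(a+y)\circ(b+y')=0$ we get
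\begin{equation}\label{eq:neighbor}
a\circ y'+y\circ b=w.
\end{equation}

Suppose first that $Q(y)\neq0$. By \eqref{eq:neighbor}, the difference of two common neighbors lies in
\[
Z=\{z\in V:z\circ y'=y\circ\varphi(z)\}.
\]
Let $z_1,\ldots,z_m$ be a maximal $\F_q$-linearly independent subset of $Z$, so $m\leq8$. Any $z\in Z$ can be written as $z=\sum_i\lambda_iz_i$ with $\lambda_i\in\F_q$, and then
\[
0=z\circ y'+y\circ\varphi(z)=y\circ\sum_i(\lambda_i+\lambda_i^2)\varphi(z_i).
\]
Left multiplication by $y$ is injective and the $\varphi(z_i)$ are linearly independent, so every $\lambda_i$ lies in $\F_2$. Hence $|Z|\leq2^8$, and there are at most $256$ common neighbors.

Now suppose that $Q(y)=0$. Then $Q(y')=0$ and $Q(w)=0$. Applying \eqref{eq:singular} to $a$ and $a+y$ gives
\[
Q(a)=Q(b)=\ip ay=\ip b{y'}=0.
\]
For every $z\in V$, equations \eqref{eq:neighbor} and \eqref{eq:left}--\eqref{eq:both} now give
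\begin{align*}
\ip{a\circ z}w&=Q(a)\ip z{y'}+\ip ay\ip zb+\ip{a\circ b}{y\circ z}=0,\\
\ip{z\circ b}w&=\ip za\ip b{y'}+\ip{z\circ y'}{a\circ b}+\ip zyQ(b)=0.
\end{align*}
So every common neighbor lies in $P_w$. We may assume that some common neighbor $a$ exists. Since $a+y$ is also one, $y\in P_w$.

Choose a coordinate of $z\circ\varphi(z)$ that is nonzero at $z=y$. It is a nonzero homogeneous cubic polynomial on $P_w$. By \cref{lem:plane}, it vanishes on at most three lines through the origin of $P_w$, and none of these contains $y$. For each common neighbor $a$, the vectors $a$ and $a+y$ therefore lie on two different lines among these three. This ordered pair of lines determines $a$, so there are at most $6$ common neighbors.
\end{proof}

\section{Maximal cliques via the Lang--Weil bound}

We use the theorem of Lang and Weil~\cite{LW54} in the following form. If $\mathcal Z$ is a fixed geometrically irreducible quasi-projective variety of dimension $d$ over $\F_{64}$, then $|\mathcal Z(\F_q)|=(1+o(1))q^d$ as $q=64^r\to\infty$.

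\begin{proof}[Proof of \cref{prop:cliques}]
For $D\in\Alt$, define
\[
U_D=\{(Dv,v):v\in\F_q^4\},\qquad E_D=D^\sigma+X,\qquad T_D=I+E_D^*D.
\]
The form $Q$ vanishes on the $4$-dimensional subspace $U_D$, so $U_D$ equals its own orthogonal complement in $V$. Define a linear map $\iota_D\colon U_D\to V$ by
\[
\iota_D(Dv,v)=(E_DT_Dv,\ T_Dv).
\]
By \cref{lem:identities}(d) with $C=E_D$, we have $a\circ\iota_D(a)=0$ for all $a\in U_D$. Polarizing gives
\begin{equation}\label{eq:swap}
z\circ\iota_D(a)=a\circ\iota_D(z)\qquad\text{for all }a,z\in U_D.
\end{equation}
Also $\varphi(Dv,v)=(E_Dv^\sigma,v^\sigma)$. For $\lambda\in\F_q^\times$, we may therefore set
\[
K_{D,\lambda}=\{a\in U_D:\varphi(a)=\lambda\iota_D(a)\}=\{(Dv,v):v^\sigma=\lambda T_Dv\}.
\]
This is an additive group contained in $S$, so it is a clique of $G_q$ containing $0$. Note that $K_{D,\lambda}=\lambda K_{D,1}$.

Call $D$ \emph{good} if the equation $v^\sigma=T_Dv$ has four linearly independent solutions $v_1,\ldots,v_4\in\F_q^4$. In that case $\sum_i\mu_iv_i$ is a solution exactly when $\sum_i(\mu_i^2+\mu_i)v_i^\sigma=0$, that is, when every $\mu_i$ lies in $\F_2$. So for good $D$, the clique $K_{D,\lambda}$ has $16$ elements and spans $U_D$. These cliques are all different: the span determines $D$, and the equation $\varphi(a)=\lambda\iota_D(a)$ at any nonzero element then determines $\lambda$.

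We claim that $K=K_{D,\lambda}$ is maximal when $D$ is good. Suppose that $K\cup\{z\}$ is a clique. For each $a\in K$, the vectors $a$, $z$ and $a+z$ all lie in $S$. By \eqref{eq:singular} and the definition of $S$,
\[
\ip za=0\qquad\text{and}\qquad a\circ\varphi(z)=z\circ\varphi(a).
\]
Since $K$ spans $U_D$, the first equation gives $z\in U_D$. The second, together with \eqref{eq:swap}, then gives
\[
a\circ\varphi(z)=\lambda\,z\circ\iota_D(a)=\lambda\,a\circ\iota_D(z).
\]
Write $(u',v')=\varphi(z)+\lambda\iota_D(z)$. We have shown that $a\circ(u',v')=0$ for all $a\in K$, and hence by linearity for all $a=(Dv,v)\in U_D$. The second component of this product gives $u'\cdot v=0$ for all $v$, so $u'=0$. The third then gives $v\wedge v'=0$ for all $v$, so $v'=0$. Thus $z\in K$, proving the claim.

It remains to show that a positive proportion of all $D$ are good. Consider the $16$ equations
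\begin{equation}\label{eq:cover}
B^\sigma=T_DB,
\end{equation}
where the $22$ variables are the six entries of $D$ above the diagonal and the entries of a $4\times4$ matrix $B$. These equations are defined over $\F_{64}$ and do not depend on $q$. Since $T_0=I$, the point $(D,B)=(0,I)$ is a solution. Squaring has derivative zero, so at this point the Jacobian matrix with respect to $B$ is the identity. Hence exactly one irreducible component of the zero set passes through $(0,I)$, and it has dimension $6$. By uniqueness it is invariant under the Galois group of $\overline{\F}_2/\F_{64}$, so it is defined over $\F_{64}$.

Let $\mathcal Z$ be the open part of this component on which $\det B\neq0$. It contains $(0,I)$, so the Lang--Weil bound gives $|\mathcal Z(\F_q)|=(1+o(1))q^6$. For every $(D,B)\in\mathcal Z(\F_q)$, the columns of $B$ show that $D$ is good, and they form an ordered $\F_2$-basis of the $16$ solutions of $v^\sigma=T_Dv$. Each $D$ therefore occurs at most $|\GL_4(\F_2)|=20160$ times. We conclude that at least
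\[
\Bigl(\frac1{20160}-o(1)\Bigr)q^6(q-1)=\Omega(q^7)
\]
maximal cliques of size $16$ contain $0$.
\end{proof}

\section{Concluding remarks}

The main remaining problem is whether the exponent tends to $2$, as the upper bound in \eqref{eq:known} allows.

\begin{question}\label{ques:two}
Given $\varepsilon>0$, is there a constant $c$ such that $F(n,c)=\Omega(n^{2-\varepsilon})$?
\end{question}

Our graph has $q^d$ vertices and $\Omega(q^{2d-1})$ maximal cliques with $d=8$, and the same counts for arbitrarily large $d$ would answer \cref{ques:two}. However, the proof depends on the identity $Q(a\circ b)=Q(a)Q(b)$, and by Hurwitz's theorem there are no composition algebras of dimension greater than $8$; see~\cite{SV00}. So this construction has no direct analogue in higher dimensions.

The matrix $X$ cannot be dropped. Suppose that we took $X=0$, and let $e_1,\ldots,e_4$ be the standard basis of $\F_q^4$. For $\theta\in\F_q\setminus\F_2$, the vertices $0$ and $(e_3+\theta e_4,0)$ would be nonadjacent, while all $q$ vertices $(e_3,te_1)$ with $t\in\F_q$ would be adjacent to both.

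We have not tried to optimize the constant $257$. By \eqref{eq:known}, the smallest value of $c$ for which \cref{thm:main} could hold is $4$, and it would be interesting to know whether $F(n,4)=\Theta(n^{15/8})$.

\appendix

\section{The identities for the product}

\begin{proof}[Proof of \cref{lem:identities}]
All the definitions are invariant under permuting the indices $1,2,3,4$. For matrix identities it is therefore enough to check one diagonal and one off-diagonal entry.

For (a), we have $(CC^*)_{11}=\Pf(C)$ and $(CC^*)_{12}=C_{13}C_{14}+C_{14}C_{13}=0$. Transposing gives the statement for $C^*C$.

For (b), the polar form of $\Pf$ is
\[
[C,D]=\Pf(C+D)+\Pf(C)+\Pf(D)=\sum_{i<j}C^*_{ij}D_{ij}.
\]
Hence $[C,u\wedge u']=u^TC^*u'$ and $[C,(v\wedge v')^*]=[C^*,v\wedge v']=v^TCv'$. The formula follows, since $\ip{(\alpha',\beta',D)}{(\alpha,\beta,C)}=\beta\alpha'+\alpha\beta'+[C,D]$.

For (c), note that $\Pf(u\wedge u')=0$, because every monomial in its expansion occurs twice. Likewise $\Pf((v\wedge v')^*)=\Pf(v\wedge v')=0$. Therefore
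\[
\Pf\bigl(u\wedge u'+(v\wedge v')^*\bigr)=v^T(u\wedge u')v'=(u\cdot v)(u'\cdot v')+(u'\cdot v)(u\cdot v').
\]
Adding $(u\cdot v')(u'\cdot v)$ gives $Q(a\circ b)=Q(a)Q(b)$.

For (d), part (a) gives $u'=Cv+\Pf(C)u$. As $C$ and $C^*$ are alternating, $u\cdot v'=u\cdot v$ and $u'\cdot v=\Pf(C)\,u\cdot v$. The third component of $a\circ b$ is the alternating matrix $u\wedge Cv+(v\wedge C^*u)^*$, whose $(1,2)$ entry is
\begin{align*}
&u_1(C_{12}v_1+C_{23}v_3+C_{24}v_4)+u_2(C_{12}v_2+C_{13}v_3+C_{14}v_4)\\
&\qquad+v_3(C_{23}u_1+C_{13}u_2+C_{12}u_3)+v_4(C_{24}u_1+C_{14}u_2+C_{12}u_4)=(u\cdot v)\,C_{12}.
\end{align*}
So this component equals $Q(a)C$.
\end{proof}

\end{document}
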